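\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cH{\mathcal{H}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Gnp{\mathbb{G}(n,p)}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A short proof of the Ramsey theorem for tilings in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a graph with $k$ vertices and independence number $\alpha$.
Arag\~ao, Cheng, Filipe, Miyazaki, Peng and Yan proved that, when
$p\gg n^{-1/\max\{m_2(H),1\}}$, with high probability every $2$-colouring of the
edges of $\Gnp$ contains $n/(2k-\alpha)-o(n)$ vertex-disjoint copies of $H$ of one
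colour. We give a short proof of their theorem whose only outside ingredient is
Ramsey's theorem. The main new step splits the vertex set into a part in which
every large set contains a blue copy of $H$ and a part in which every large set
contains a red one. A greedy packing across this partition then gives the tiling,
with no need for bow ties, clusters or regularity.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ramsey} states that for all $r$ and $k$ there is a $t$ such
that every $r$-colouring of the edges of $K_t$ contains a monochromatic $K_k$. In
particular, every graph $H$ has a \emph{Ramsey number} $R(H)$, the least $n$ for
which every $2$-colouring of the edges of $K_n$ contains a monochromatic $H$. These
numbers are usually hard to estimate. One exception is the graph $mH$ consisting of
$m$ vertex-disjoint copies of $H$, called an \emph{$H$-tiling} of size $m$.

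\begin{theorem}[Burr, Erd\H{o}s and Spencer~\cite{BES}]\label{thm:BES}
If $H$ has $k$ vertices, none of them isolated, and independence number $\alpha$,
then $R(mH)=(2k-\alpha)m+O_H(1)$.
\end{theorem}

The additive term was later studied by Burr~\cite{Burr} and by Buci\'c and
Sudakov~\cite{BS}. To discuss other host graphs $G$, write $Rt(H,G)$ for the largest
$m$ such that every $2$-colouring of the edges of $G$ contains a monochromatic $mH$.
Theorem~\ref{thm:BES} then says that $Rt(H,K_n)=n/(2k-\alpha)+O_H(1)$.

\subsection{Ramsey properties of random graphs}
For a graph $H$ with at least two edges, let
\[
m_2(H)=\max\Big\{\frac{e(F)-1}{v(F)-2} : F\subset H,\ v(F)\ge 3\Big\},
\]
and let $m_2(H)=1/2$ otherwise. This parameter determines when a single
monochromatic copy is forced in the random graph.

\begin{theorem}[R\"odl and Ruci\'nski~\cite{RR}]\label{thm:RR}
If $H$ contains a cycle, then $n^{-1/m_2(H)}$ is the threshold for the property that
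every $2$-colouring of the edges of $\Gnp$ contains a monochromatic $H$.
\end{theorem}

At the same density, the random graph already has monochromatic tilings almost as
large as those guaranteed in $K_n$. Our purpose is to give a simple proof of this
fact.

\begin{theorem}[Arag\~ao, Cheng, Filipe, Miyazaki, Peng and Yan~\cite{ACFMPY}]
\label{thm:main}
Let $H$ be a graph with $k$ vertices and independence number $\alpha$, and let
$\eps>0$. There is a constant $C=C(H,\eps)$ such that, for
$p\ge Cn^{-1/\max\{m_2(H),1\}}$, the graph $G\sim\Gnp$ with high probability
satisfies
\[
Rt(H,G)\ge\frac{n}{2k-\alpha}-\eps n .
\]
\end{theorem}

The case $H=K_2$ is due to Gishboliner, Krivelevich and Michaeli~\cite{GKM}. We know
of three proofs for general graphs. The one in~\cite{ACFMPY} uses the container
theorem, together with the theorems of Lov\'asz--Simonovits and
K\H{o}v\'ari--S\'os--Tur\'an, to establish a property of $\Gnp$ called richness. It
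then builds \emph{clusters}, which are vertex sets holding large tilings in both
colours and which generalize the bow ties of~\cite{BES}. Freschi, Martin and
Treglown~\cite{FMT} independently proved the result for $H$ with $m_2(H)\ge1$ and no
isolated vertices. They use bow ties to extend Theorem~\ref{thm:BES} to almost
complete graphs, and transfer this to $\Gnp$ by the sparse regularity lemma and the
K{\L}R conjecture. Liu, Turevskii, Wang and Yan~\cite{LTWY} reduce the problem to
structured colourings of $K_n$, using sparse regularity and linear programming
duality. The last two papers also treat more colours, which we do not.

We keep the notion of richness from~\cite{ACFMPY} and replace the construction of
clusters by a partition. The vertex set of a coloured rich graph splits into two
parts that behave like a blue clique and a red clique (Claim~\ref{claim:partition}),
and for such a colouring a greedy argument suffices. A red and a blue part are
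familiar from the extremal colourings in~\cite{BES,Burr,BS}. The point here is that
a weak form of this structure is present in \emph{every} colouring.

\subsection{Hypergraph containers}
As in~\cite{ACFMPY}, we prove richness by the method that Nenadov and
Steger~\cite{NS} used for Theorem~\ref{thm:RR}. It combines supersaturation with the
container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and
Thomason~\cite{ST}. We obtain supersaturation from one application of Ramsey's
theorem and one random sample. The form of the container theorem that we need is
standard, and a reader who is happy to quote it may skip
Section~\ref{sec:containers}. We include a proof, based on a construction of Campos
and Samotij~\cite{CS}, because it takes less than a page and makes the whole argument
elementary. Other short proofs of the container theorem appear in~\cite{BDTT,NP}.

\subsection{Organization and notation}
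Section~\ref{sec:outline} states three lemmas and deduces Theorem~\ref{thm:main}
from them. The lemmas are proved in Sections~\ref{sec:tiling}, \ref{sec:super}
and~\ref{sec:containers}.

A \emph{colouring} is a red/blue colouring of edges. From now on $H$ is a fixed
graph with $k$ vertices, $\ell$ edges and independence number $\alpha$, and
$\mu=\max\{m_2(H),1\}$. We assume $\ell\ge1$, since otherwise $\alpha=k$ and
Theorem~\ref{thm:main} is trivial. Isolated vertices are allowed. Hypergraphs may
have repeated edges, which are counted with multiplicity. A set of vertices
\emph{spans} the edges that it contains, and is \emph{independent} if it spans none.

\section{Outline of the proof}\label{sec:outline}

\subsection{$K_3$-tilings in a model colouring}
The following example shows the idea. Suppose that a coloured $K_n$ is split into a
blue clique $X$ and a red clique $Y$, and that its largest monochromatic
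$K_3$-tiling has size $m$. Take three vertices from each side. Five of the nine edges
between them have the same colour, so there is a red triangle with one vertex in $X$
or a blue triangle with one vertex in $Y$. Remove such triangles until one side, say
$X$, has at most two vertices left. The blue triangles removed use at most $2m$
vertices of $X$. Discard them, keep the red triangles, and tile the rest of $Y$ in
red. The resulting red tiling covers at most $3m$ vertices and misses at most $2m+4$,
so $n\le 5m+4$.

\subsection{General $H$-tilings}
The triangles above are special cases of the good copies of~\cite{ACFMPY}.

\begin{definition}\label{def:rich}
Let $X$ and $Y$ be disjoint sets of vertices in a coloured graph $G$. A copy of $H$
in $G[X\cup Y]$ is \emph{$(X,Y)$-good} if it is red and has at least $\alpha$
vertices in $X$, or it is blue and has at least $\alpha$ vertices in $Y$. A graph is
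\emph{$(H,s)$-rich} if, in each of its colourings, there is an $(X,Y)$-good copy for
every two disjoint sets $X,Y$ of $s$ vertices.
\end{definition}

The next statement is also from~\cite{ACFMPY}. We prove it again below.

\begin{theorem}\label{thm:rich}
For every $0<\gamma<1/2$ there is a constant $C=C(H,\gamma)$ such that, for
$p\ge Cn^{-1/\mu}$, the graph $\Gnp$ is $(H,\lceil\gamma n\rceil)$-rich with high
probability.
\end{theorem}

Our main lemma says that the argument for the model colouring works in every rich
graph.

\begin{lemma}\label{lem:tiling}
Every $(H,s)$-rich graph $G$ on $n$ vertices satisfies
\[
(2k-\alpha)\,Rt(H,G)\ge n-s-\sqrt{2sn}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:rich} and
Lemma~\ref{lem:tiling}]
We may assume $\eps<1$. Apply Theorem~\ref{thm:rich} with $\gamma=\eps^2/8$, and then
Lemma~\ref{lem:tiling} with $s=\lceil\gamma n\rceil$. For large $n$ we have
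$s+\sqrt{2sn}\le\eps n$, and the theorem follows.
\end{proof}

\subsection{A container lemma}
We use the container theorem in the following form.

\begin{lemma}\label{lem:containers}
Let $0<q,\eta\le1/2$ and $d>0$. Let $\cH$ be an $\ell$-uniform hypergraph on a set
$\Omega$ of $N$ vertices, in which every non-empty $T\subset\Omega$ lies in at most
$q^{|T|-1}d$ edges. Then each independent set $S$ can be assigned a set
$f(S)\subset\Omega$ so that:
\begin{enumerate}
\item[(i)] for every independent set $I$ there is an $S$ with $|S|\le 2qN/\eta$ and
$S\subset I\subset f(S)$;
\item[(ii)] each $f(S)$ spans at most $\sqrt{2^\ell\eta}\,dN$ edges.
\end{enumerate}
\end{lemma}

\subsection{Supersaturation for good copies}\label{subsec:super}
Fix disjoint sets $X,Y$ of size $s$. Let $K$ be the complete graph on $X\cup Y$,
whose edges we call \emph{pairs}, and let
$\Omega=E(K)\times\{\text{red},\text{blue}\}$. Note that $N=|\Omega|\le4s^2$. Define
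an $\ell$-uniform hypergraph $\cH$ on $\Omega$ as follows. Each copy $H'$ of $H$ in
$K$ with at least $\alpha$ vertices in $X$ contributes the edge
$E(H')\times\{\text{red}\}$, and each copy $H'$ with at least $\alpha$ vertices in $Y$
contributes the edge $E(H')\times\{\text{blue}\}$.

A coloured graph on $X\cup Y$ is a subset of $\Omega$, and this subset is independent
exactly when there is no $(X,Y)$-good copy. We say that $W\subset\Omega$
\emph{misses} a pair if that pair appears in $W$ with neither colour.

\begin{lemma}\label{lem:super}
There is a constant $\delta=\delta(H)\in(0,1)$ such that, for all large $s$, every
$W\subset\Omega$ spanning at most $\delta s^k$ edges of $\cH$ misses at least
$\delta s^2$ pairs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rich} assuming Lemmas~\ref{lem:containers}
and~\ref{lem:super}]
Let $n$ be large, $G\sim\Gnp$ and $s=\lceil\gamma n\rceil$. Fix disjoint $s$-sets
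$X,Y\subset V(G)$, and let $\cH$ be as above. Put $q=s^{-1/\mu}$ and
$d=(2k)^ks^{k-2}$.

Let $T$ be a non-empty subset of an edge of $\cH$, and let $w$ be the number of
vertices covered by its pairs. These pairs have one colour and form a graph
isomorphic to a subgraph of $H$, so $|T|-1\le\mu(w-2)$. Counting the embeddings of
$H$ in $K$ that cover these $w$ vertices, we see that $T$ lies in at most
\[
k^w(2s)^{k-w}\le d\,s^{-(w-2)}\le q^{|T|-1}d
\]
edges. So Lemma~\ref{lem:containers} applies. We choose $\eta=\eta(H)$ so small that
each $f(S)$ spans at most $\delta s^k$ edges, which is possible since
$dN\le4(2k)^ks^k$. By Lemma~\ref{lem:super}, each $f(S)$ misses at least $\delta s^2$
pairs.

Call $(X,Y)$ \emph{bad} if some colouring $I\subset\Omega$ of $G[X\cup Y]$ has no
$(X,Y)$-good copy. In that case $S\subset I\subset f(S)$ for some $S$ of size at most
$M=8qs^2/\eta$. Thus $S$ consists of $|S|$ distinct pairs, all of them edges of $G$,
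while no pair missed by $f(S)$ is an edge of $G$. For a given $S$, this has
probability at most $p^{|S|}(1-p)^{\delta s^2}$. With $\theta=\delta/8$ we have
\[
\sum_{S\subset\Omega,\ |S|\le M}p^{|S|}
\le\theta^{-M}\sum_{S\subset\Omega}(\theta p)^{|S|}
=\theta^{-M}(1+\theta p)^N
\le\exp\big(M\log(1/\theta)+\delta ps^2/2\big).
\]
Since $q\le p/(C\gamma)$, we have $M\log(1/\theta)\le\delta ps^2/4$ once $C$ is large.
Hence $(X,Y)$ is bad with probability at most $\exp(-\delta ps^2/4)$. There are at
most $3^n$ choices of $(X,Y)$, and $ps^2\ge C\gamma^2n$ because $\mu\ge1$. So, for
large $C$, with high probability no choice is bad.
\end{proof}

\section{Proof of Lemma~\ref{lem:tiling}}\label{sec:tiling}

We first find two sets to play the roles of the cliques in the model colouring, and
then repeat the greedy argument.

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Fix a colouring of $G$ and put $u=\sqrt{2sn}$. By richness, every set of $2s$
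vertices contains a monochromatic copy of $H$.

\begin{claim}\label{claim:partition}
There is a partition $V(G)=X\cup Y$ such that every set of at least $u$ vertices of
$X$ contains a blue $H$, and every set of at least $u$ vertices of $Y$ contains a
red $H$.
\end{claim}

\begin{proof}
Take a maximal family of disjoint vertex sets, each of size at least $u$ and
containing no red $H$. Let $X$ be their union and $Y=V(G)\setminus X$. Maximality
gives the statement about $Y$. The family has at most $n/u$ members, so any set of at
least $u$ vertices of $X$ meets some member in at least $u^2/n=2s$ vertices. These
vertices contain a monochromatic $H$, and it cannot be red.
\end{proof}

Let $m$ be the size of the largest monochromatic $H$-tiling, and take a maximal
family of vertex-disjoint $(X,Y)$-good copies. By richness, it leaves fewer than $s$
vertices uncovered in $X$ or fewer than $s$ in $Y$. Exchanging both the parts and the
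colours preserves goodness and the conclusion of Claim~\ref{claim:partition}, so we
may assume that this happens in $X$.

The family has at most $m$ blue members, each with at most $k-\alpha$ vertices in
$X$. Its red members therefore cover all but at most $(k-\alpha)m+s$ vertices of $X$.
Discard the blue members and extend the red ones to a maximal red $H$-tiling of $G$.
By Claim~\ref{claim:partition}, this tiling covers all but fewer than $u$ vertices of
$Y$. As it covers at most $km$ vertices in total,
\[
n\le km+(k-\alpha)m+s+u. \qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:super}}\label{sec:super}

We find one good copy in a complete graph of bounded size, placing $H$ as
in~\cite{BES}, and then average in the usual way~\cite{ES}.

\begin{proof}[Proof of Lemma~\ref{lem:super}]
By Ramsey's theorem, there is a $t$ such that every $8$-colouring of the edges of
$K_t$ contains a monochromatic $K_k$.

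\begin{claim}\label{claim:ramsey}
If $x_1,\dots,x_t\in X$ and $y_1,\dots,y_t\in Y$ are distinct, then every colouring of
the complete graph on these $2t$ vertices contains an $(X,Y)$-good copy.
\end{claim}

\begin{proof}
For $i<j$, label $ij$ with the triple of colours of $x_ix_j$, $y_iy_j$ and $x_iy_j$.
There are $k$ indices on which the label is constant; rename them $1,\dots,k$ in
increasing order. If the clique on $x_1,\dots,x_k$ is red, or the clique on
$y_1,\dots,y_k$ is blue, then it contains a good copy. So suppose that the first is
blue and the second is red.

If the edges $x_iy_j$ with $i<j\le k$ are red, place a largest independent set of $H$
on $x_1,\dots,x_\alpha$ and the other vertices on $y_{\alpha+1},\dots,y_k$. If they are
blue, place it on $y_{k-\alpha+1},\dots,y_k$ and the other vertices on
$x_1,\dots,x_{k-\alpha}$. Either way we get a good copy.
\end{proof}

Put $\delta=1/(2t^k)$ and let $s\ge t$. Suppose that $W$ spans at most $\delta s^k$
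edges of $\cH$ and misses exactly $z$ pairs. Choose a uniformly random $t$-subset of
$X$ and, independently, one of $Y$. Any given $j$ vertices are all chosen with
probability at most $(t/s)^j$. If no pair of chosen vertices is missed by $W$, give
each such pair a colour with which it appears in $W$. Claim~\ref{claim:ramsey} then
shows that all $k$ vertices of some good copy whose edge in $\cH$ lies in $W$ have
been chosen. By the union bound,
\[
1\le z\,(t/s)^2+\delta s^k(t/s)^k=z\,(t/s)^2+1/2 ,
\]
and so $z\ge s^2/(2t^2)\ge\delta s^2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:containers}}\label{sec:containers}

The idea of defining containers by conditioning a random set to be independent is
due to Campos and Samotij~\cite{CS}; for the choice of $S$ as a maximal set, see
also~\cite{ACDFM}. We bound the number of edges in a container directly, by a second
moment estimate similar to the boundedness condition of Friedgut, R\"odl and
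Schacht~\cite{FRS}.

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Let $R\subset\Omega$ contain each vertex independently with probability $q$, and for
$S\subset\Omega$ write $P(S)=\Prob(S\cup R\text{ is independent})$. If $S$ is
independent, then $P(S)\ge\Prob(R=\emptyset)=(1-q)^N$, and we define
\[
f(S)=\big\{v\in\Omega : P(S\cup\{v\})\ge(1-\eta)P(S)\big\}.
\]

To prove (i), let $S$ be a maximal subset of $I$ with $P(S)\le(1-\eta)^{|S|}$. One
exists because the empty set satisfies this inequality. From
$(1-q)^N\le(1-\eta)^{|S|}$ and $q\le1/2$ we get $|S|\le2qN/\eta$. Clearly
$S\subset f(S)$, and for $v\in I\setminus S$ maximality gives
$P(S\cup\{v\})>(1-\eta)^{|S|+1}\ge(1-\eta)P(S)$. Hence $I\subset f(S)$.

To prove (ii), fix an independent set $S$ and put $\phi(T)=P(S\cup T)/P(S)\le1$. Let
$J$ be distributed as $R$ conditioned on $S\cup R$ being independent, and let $B_v$ be
the event that $S\cup J\cup\{v\}$ is not independent. Conditioning $R$ to contain a
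set $T$ gives it the distribution of $R\cup T$. Therefore
\begin{equation}\label{eq:phi}
\Prob(T\subset J)=q^{|T|}\phi(T)
\qquad\text{and}\qquad
\Prob\big(T\subset J\text{ and }B_v\big)=q^{|T|}\big(\phi(T)-\phi(T\cup\{v\})\big).
\end{equation}
Taking $T=\emptyset$ shows that $\Prob(B_v)\le\eta$ for every $v\in f(S)$.

Fix an ordering of $\Omega$. For an edge $A$ and a vertex $v\in A$, let $A_v$ be the
set of vertices of $A$ that precede $v$. Since $\phi(\emptyset)=1$ and $\phi(A)=0$,
the second identity in~\eqref{eq:phi} gives the telescoping sum
\[
1=\sum_{v\in A}\big(\phi(A_v)-\phi(A_v\cup\{v\})\big)
=\sum_{v\in A}q^{-|A_v|}\,\Prob\big(A_v\subset J\text{ and }B_v\big).
\]
Put $D_v=\sum_{A\ni v}q^{-|A_v|}\,\mathbf 1[A_v\subset J]$, where $A$ runs over the
edges containing $v$. Summing the last display over the edges inside $f(S)$ and using
the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:CS}
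e\big(\cH[f(S)]\big)\le\sum_{v\in f(S)}\Ex\big[\mathbf 1_{B_v}D_v\big]
\le\sum_{v\in f(S)}\sqrt{\eta\,\Ex[D_v^2]}.
\end{equation}
Finally, $\Prob(T\subset J)\le q^{|T|}$ by~\eqref{eq:phi}. At most $d$ edges contain
$v$, and if $v\notin T$ then at most $q^{|T|}d$ edges contain $T\cup\{v\}$. Grouping
the edges $A'$ below by $T=A_v\cap A'_v$, we get
\[
\Ex[D_v^2]\le\sum_{A\ni v}\,\sum_{A'\ni v}q^{-|A_v\cap A'_v|}
\le\sum_{A\ni v}\,\sum_{T\subset A_v}q^{-|T|}\cdot q^{|T|}d\le2^\ell d^2 .
\]
Substituting this into~\eqref{eq:CS} proves (ii).
\end{proof}

\end{document}
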